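\documentclass[aps,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Parametrization-Independent Constraints on the Deceleration Parameter in FLRW Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constraints from a parametrized deceleration parameter normally hold only if the assumed form is true. We remove this condition in the flat FLRW universe. For a large class of data summaries, we prove that every smooth expansion history is matched by exactly one model $q_0+q_1X(z)+\dots$ with $n$ coefficients, and that this model crosses the true deceleration parameter $n$ times. Its confidence regions have exact coverage whatever the true history is. We also prove that a step fit gives sharp bounds on all strictly monotone histories. With the matter density free, the constant-$w$ fit gives the sharp upper bound on $q(0)$ for all universes whose pressure $p$ has $\ln(-p)$ convex in $\ln(1+z)$. This class includes mixtures of any number of fluids with constant $w\le0$. DESI DR2 distances then show, with no shape assumption, that $dq/d\ln(1+z)$ takes the value $0.77\pm0.08$ at some redshift. For the convex class they give $q(0)<-0.37$ (95\%) and exclude $q(0)\ge0$ at $6.6\sigma$, without supernovae or the CMB.
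\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since supernovae revealed the accelerated expansion \cite{Riess,Perl}, the deceleration parameter (DP) $q=-a\ddot a/\dot a^2$ has been a main target of observation. The usual method is to assume a formula and fit its constants. Chaudhary et al.\ \cite{Ch} did this for the DP of dark energy, $q_d$. They constrained the Wetterich, Barboza--Alcaniz and CPL types (their Models 1--3) and the new form $q_0+q_1(1+z)/(2+z)$ (Model 4), and ranked them by an information criterion. Each constraint is conditional on its formula.

Better data \cite{DESI,Lya} have not removed this dependence. With baryon acoustic oscillation (BAO) and CMB data, Zhang et al.\ \cite{Zhang} find $q(0)=-0.55$ in $\Lambda$CDM, but central values from $-0.01$ to $0.23$ for cubic interpolation in three different variables; see also \cite{Ferri,Akarsu}. It is therefore important to know what a fit measures when its formula is wrong. To first order, fitted parameters are weighted integrals of the true history \cite{Saini,Simpson}, and they can lie outside its range \cite{Maor}. Linder \cite{Linder} observed that matching the CMB distance forces a crossing of $w=-1$.

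Other work avoids formulas altogether. Genovese et al.\ \cite{Gen} test shape hypotheses on supernova distances, and Lewis and Chamberlain \cite{LC} derive BAO inequalities from the null energy condition. Reconstruction-free tests of acceleration were given in \cite{Seikel,Suth}. The latest, by Herold, Addison and Riess \cite{Her}, finds from DESI that $q<0$ somewhere in $z\le0.934$, at up to $4.1\sigma$. Such tests give a sign at an unknown epoch.

The aim of this work is to turn parametrized fits into exact statements about the true DP: its values, its derivatives and its present value. The theorems use no linearization. Their tools, sign counting for Chebyshev systems and the Markov--Stieltjes argument, are classical in linear moment problems \cite{GK,KS}. What is new, to our knowledge, is their nonlinear cosmological form, the extremal property of the constant-$w$ fit, and the resulting constraints.

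The paper is arranged as follows. Section \ref{basic} gives the basic equations and defines the data summaries. Section \ref{param} proves the theorems for three types of model. Section \ref{data} contains the statistics and the DESI constraints. Section \ref{cosmo} treats the present acceleration and the jerk, Section \ref{ic} treats model comparison, and Section \ref{concl} concludes.

\section{Basic Equations of FLRW Model}\label{basic}

We take a flat FLRW universe, with $c=1$ and a fixed unit of length. Let $x=\ln(1+z)\in[0,L]$, and let a prime denote $d/dx$. A \emph{history} is a positive continuous function $E=H^2$ on $[0,L]$. The comoving Hubble radius, the comoving distance and the DP are
\begin{equation}
u=\frac{1+z}{H},\quad D(x)=\int_0^x u\,ds,\quad q=-(\ln u)' .
\end{equation}
Write $E=M+\rho$, where $M\ge0$ is a known function and $\rho>0$, and put
\begin{equation}\label{Q}
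Q=\tfrac12(\ln\rho)'-1 .
\end{equation}
If $M$ is the contribution of matter and radiation, then $Q$ is the $q_d$ of \cite{Ch}. If $M=0$, then $Q=q$ and no theory of gravity is assumed. We treat both cases together.

When the matter density is unknown, $H(z)$ does not determine $q_d$ \cite{Kunz}. It does determine the total pressure. With $P=-8\pi Gp/3$, the Friedmann equations give
\begin{equation}\label{P}
(e^{-3x}E)'=-3e^{-3x}P,\qquad q=\frac12-\frac{3P}{2E}.
\end{equation}

\subsection{Ordered summaries}

A function $f$ \emph{alternates $k$ times} if there are points $y_0<\dots<y_k$ and a sign $\sigma$ with $\sigma(-1)^if(y_i)\ge0$ for all $i$. Two curves \emph{cross $k$ times} if their difference alternates $k$ times. Touching is thus allowed. We use three elementary facts:
\begin{itemize}
\item A function with $k$ zeros alternates $k$ times.
\item A continuous function that alternates once has a zero.
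\item If $f\in C^1$ alternates $k$ times, then $f'$ alternates $k-1$ times, by the mean value theorem.
\end{itemize}

A \emph{summary} is a map $T$ from histories to $\mathbb R^m$ that is continuous under uniform convergence. Two histories are \emph{matched} if they have the same summary. We call $T$ \emph{ordered} if matched histories always cross $m$ times.

\begin{lemma}\label{ord}
The following summaries are ordered.

(i) Windows. The closed intervals $I_1<\dots<I_m$ are disjoint, and may be points. Each $T_k$ increases strictly when $u$ increases strictly throughout $I_k$, and depends on nothing else.

(ii) Weighted sums. Here $T_k=\sum_{i=1}^NW_{ki}f_i(\mathcal O(x_i))$, where $\mathcal O$ is $H$ or $D$ and $0<x_1<\dots<x_N\le L$. The $f_i$ are continuous and strictly increasing. The matrix $W$ has rank $m$, and its $m\times m$ minors are nonnegative.
\end{lemma}

Case (ii) covers cosmic chronometers and supernova magnitudes. In case (i), one window may mix Hubble rates and distance increments from different probes with a common calibration.

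\begin{proof}
In case (i), $u-\hat u$ must vanish somewhere in each window.

In case (ii), the vector $v_i=f_i(\mathcal O(x_i))-f_i(\hat{\mathcal O}(x_i))$ satisfies $Wv=0$. We claim that $v=0$ or $v$ has $m+1$ weakly alternating entries. This is due to Gantmacher and Krein \cite{GK}, and we recall the argument.

Suppose first that all the minors are positive and $v\neq0$. Any $m$ columns are independent, so $v$ has more than $m$ nonzero entries. If these changed sign fewer than $m$ times, they could be split into $m$ consecutive blocks of constant sign. By multilinearity, the $m$ block sums $\sum|v_i|W_{\cdot i}$ have positive determinant. This contradicts $Wv=0$.

In general, use the matrix $K_{ij}=\epsilon^{(i-j)^2}$, all of whose minors are positive for $0<\epsilon<1$ \cite{GK}. By the Cauchy--Binet formula, the first case applies to $WK$ and $K^{-1}v$. Letting $\epsilon\to0$ proves the claim.

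For $\mathcal O=H$ we are done. For $\mathcal O=D$ there is one more zero at $x=0$. So $D-\hat D$ alternates $m+1$ times, and its derivative $u-\hat u$ alternates $m$ times.
\end{proof}

Some condition of this kind is needed. Take $T=(u(x_1),D(L))$ with $L/2<x_1<L$. Let $q=0$ up to $x_1$, and let $q$ be small and positive beyond it. Then $D(L)/[Lu(x_1)]$ is slightly below $1$. For a constant DP $\hat q$, this ratio is $1+(x_1-L/2)\hat q+O(\hat q^2)$. A universe that never accelerates is therefore fitted perfectly by $\hat q<0$.

The next lemma will supply matched models.

\begin{lemma}\label{ex}
Let $E_\theta$, $\theta\in\mathbb R^m$, be a continuous family of histories with $\theta\mapsto T(E_\theta)$ injective. Let $E^s$, $0\le s\le1$, be a continuous path of histories that starts in the family. If the parameters matched to points of the path form a bounded set, then $E^1$ has a match.
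\end{lemma}

\begin{proof}
By Brouwer's invariance of domain, a continuous injection of $\mathbb R^m$ into itself has open image. So the set of $s$ that have a match is open. It is closed by boundedness and continuity, and it contains $0$.
\end{proof}

\section{Parameterized deceleration parameter}\label{param}

In this section $T$ is ordered, and hats denote the model.

\subsection{Model A (polynomial type)}

Let $X\in C^1[0,L]$ satisfy $X(0)=0$ and $X'>0$. We take
\begin{equation}
\hat Q=\sum_{k=0}^{n-1}q_kX^k,\quad
\ln\hat\rho=c_0+2\int_0^x(1+\hat Q)\,ds,
\end{equation}
and $\hat E=M+\hat\rho$. Models 2, 3 and 4 of \cite{Ch} are the cases $n=2$ with
\begin{equation}
X=\frac{z(1+z)}{1+z^2},\quad \frac{z}{1+z},\quad \frac{2z}{2+z}.
\end{equation}
The first requires $z<1+\sqrt2$, and the last involves a linear change of the constants.

\begin{theorem}\label{A}
Let $m=n+1$, and let the true DP be $Q=F(X)$ for any $F\in C^{n-1}$.

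(a) Exactly one Model A is matched to the true history.

(b) Its $\hat Q$ crosses $Q$ $n$ times. For each $k\le n-1$, the $k$th derivatives of $Q$ and $\hat Q$ with respect to $X$ agree somewhere. In particular, at some redshift in the range,
\begin{equation}\label{att}
\frac{d^{n-1}Q}{dX^{n-1}}=(n-1)!\,q_{n-1}.
\end{equation}

(c) If $F\in C^n$, then on all of $[0,L]$
\begin{equation}
|Q-\hat Q|\le \frac{X(L)^n}{n!}\max|F^{(n)}| .
\end{equation}

(d) For $n=2$, $Q(0)\ge q_0$ if $F$ is convex, and $Q(0)\le q_0$ if $F$ is concave.
\end{theorem}

\begin{proof}
We first prove (b) for any matched model. The function $\ln(\rho/\hat\rho)$ has the sign of $E-\hat E$, so it alternates $n+1$ times. By (\ref{Q}), $f=Q-\hat Q$ alternates $n$ times. Regard $f$ as a function of $X$. Its $k$th derivative alternates $n-k$ times, and so has a zero for $k\le n-1$.

If two models are matched, the difference of their DPs is a polynomial of degree below $n$ that alternates $n$ times. Its $n$th divided difference at the alternation points is zero, and is a sum of terms of one sign. So the polynomial has $n+1$ zeros and vanishes. The two densities agree at one point, so the constants $c_0$ agree as well. This proves uniqueness.

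For existence, take the path $\ln\rho^s=s\ln\rho$, which starts at the model $\hat Q=-1$. Along it the first $n-1$ derivatives of $Q^s$ in $X$ are uniformly bounded, as are $Q^s$ and $\ln\rho^s$. By (b), the coefficients $q_{n-1},\dots,q_0$ of any match are bounded in turn. So is $c_0$, because $\hat\rho=\rho^s$ somewhere. Lemma \ref{ex} gives (a).

For (c), fix a value $X_*$ with $f(X_*)\ne0$. As in the Remez algorithm, exchange it for one of the $n+1$ alternation points so that the signs still alternate. Call the others $X_1,\dots,X_n$. All terms of the $n$th divided difference of $f$ then have one sign. Hence $|f(X_*)|/\prod_i|X_*-X_i|$ is at most its modulus, which is at most $\max|F^{(n)}|/n!$.

For (d), there are $\xi_1<\xi_2$ with $f(\xi_1)\ge0\ge f(\xi_2)$. If $f$ is convex, then $f(0)\ge f(\xi_1)\ge0$. In the concave case, apply this to $-f$.
\end{proof}

Thus a fitted constant is a value of the true DP, and the $q_1$ of a two-parameter fit is a true slope. The bound (c) on the error of the formula does not depend on the survey's redshift distribution or weights.

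\subsection{Model B (step type)}

Now let $\hat Q$ be piecewise constant, with $\hat\rho$ continuous. With one jump and $M=0$, this is the two-epoch model of Turner and Riess \cite{TR}.

\begin{theorem}\label{B}
Let $m=2k+1$, and let $Q$ be continuous and strictly increasing. Suppose that a step model with $k$ jumps is matched to it. Then at every jump point $t$,
\begin{equation}\label{band}
\hat Q(t^-)<Q(t)<\hat Q(t^+).
\end{equation}
The interval is sharp: each value in it is taken at $t$ by continuous, strictly increasing DPs with summaries arbitrarily close to the given one. For decreasing $Q$ the inequalities are reversed.

For three windows and any $t$ with $\max I_1<t<\min I_3$, the matched one-jump model exists and is unique.
\end{theorem}

\begin{proof}
The function $\ln(\rho/\hat\rho)$ alternates $2k+1$ times. So the integrals of $Q-\hat Q$ over $2k+1$ consecutive intervals alternate weakly in sign. We can therefore find $k$ disjoint intervals $[\xi,\eta]$, with no jump at their ends, such that $Q(\xi)\ge\hat Q(\xi)$ and $Q(\eta)\le\hat Q(\eta)$. Since $Q$ increases strictly, each contains a jump. There are only $k$ jumps, so each interval contains exactly one, say $t$. Then
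\[
\hat Q(t^-)\le Q(\xi)<Q(t)<Q(\eta)\le\hat Q(t^+).
\]
For sharpness, replace the jumps by steep ramps, one of which passes through the chosen value at $t$, and add a small positive slope. The history changes by a uniformly small amount. The decreasing case is symmetric.

In the last claim, $\ln\hat\rho$ is a broken line with its knot at $t$. Such a line is determined by its values at any points $y_i\in I_i$, because two of them fix one piece and the third fixes the other. By compactness of the windows, bounded values give bounded parameters. Matched histories agree at such points. So the summary is injective on the family, and Lemma \ref{ex} applies along $\ln\rho^s=s\ln\rho$.
\end{proof}

\subsection{Model C (constant type, free matter density)}

In \cite{Ch} the matter density is free. To cover this case we work with the pressure. Let $\hat P=e^{c_0+\beta x}$ and, following (\ref{P}),
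\begin{equation}\label{C}
e^{-3x}\hat E(x)=e^{-3L}\hat E(L)+3\int_x^Le^{-3s}\hat P\,ds .
\end{equation}
The parameters are $(c_0,\beta,\ln\hat E(L))\in\mathbb R^3$. For $\beta\ne3$ we have $\hat E=Ae^{3x}+Be^{\beta x}$. This is $w$CDM with $q_d=\beta/2-1$, with no sign imposed on $A$ or $B$.

\begin{theorem}\label{thC}
Let $m=3$, and let the true $P$ be positive and $C^2$. If $\ln P$ is convex in $x$, then exactly one Model C is matched to the true history, and
\begin{equation}\label{ext}
q(0)\le\hat q(0),\qquad H_0\ge\hat H_0 .
\end{equation}
If $\ln P$ is concave, both inequalities are reversed for the matched model. That model exists at least when one component of $T$ is $u(L)$. All the bounds are attained.
\end{theorem}

\begin{proof}
Put $g=e^{-3x}(E-\hat E)$ and $h=\ln(P/\hat P)$. By (\ref{P}), $g'$ has the sign of $-h$. Let $h$ be convex.

Since $g$ alternates three times, there are $y_1<y_2<y_3$ with $g(y_1)\ge0$, $g(y_2)\le0$ and $g(y_3)\ge0$. Hence $h(\xi_1)\ge0\ge h(\xi_2)$ for some $y_1<\xi_1<y_2<\xi_2$. Convexity gives $h\ge0$ on $[0,\xi_1]$. So $g(0)\ge g(y_1)\ge0$, that is, $H_0\ge\hat H_0$.

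Convexity also gives $h\le h(0)$ on $[0,\xi_2]$. With $R=e^{h(0)}\ge1$, we thus have $P\le R\hat P$ on $[0,y_2]$ and $E(y_2)\le R\hat E(y_2)$. Therefore
\[
E(0)=e^{-3y_2}E(y_2)+3\int_0^{y_2}e^{-3x}P\,dx\le R\,\hat E(0).
\]
Since $P(0)=R\hat P(0)$, Eq.\ (\ref{P}) gives $q(0)\le\hat q(0)$. If $h$ is concave, exchange the two histories. Equality holds when the true history is Model C itself.

For two matched models, $h$ is linear and alternates twice, so $h=0$. Then $g$ is a constant with a zero. This proves uniqueness.

For existence, take the path $\ln P^s=s\ln P$ with $E^s(L)=E(L)$. For any match, $h'$, $h$ and $g$ have zeros. This bounds $\beta$ and $c_0$, and bounds $\hat E(L)$ from above. By Lemma \ref{ex}, it suffices to show that $\hat E(L)\ge E(L)$. This is trivial if $T$ contains $u(L)$. If $h$ is convex, choose the three points instead with $g(y_1)\le0$, $g(y_2)\ge0$ and $g(y_3)\le0$. Then $h(\xi_1)\le0\le h(\xi_2)$ for some $\xi_1<\xi_2<y_3$. So $h\ge0$ beyond $\xi_2$, and $g(L)\le g(y_3)\le0$.
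\end{proof}

We call the two cases the \emph{convex class} and the \emph{concave class}. In listing their members we neglect radiation, which is about $0.1\%$ of the density or less for $z\le2.33$.

Sums of log-convex functions are log-convex. So the convex class contains matter plus any number of separately conserved fluids with positive densities and constant $w<0$, phantom fluids included.

For an evolving $q_d$, put $b=\frac12-q_d$. Then $P\propto b\rho_d$, and
\begin{equation}\label{lnP}
(\ln P)''=2q_d'-\frac{q_d''}{b}-\frac{q_d'^2}{b^2}.
\end{equation}
The priors of \cite{Ch} have $q_0\le-\frac12$, with $0\le q_1\le1$ in Models 1 and 3 and $|q_1|\le\frac12$ in Model 4. In their notation:
\begin{itemize}
\item Model 1 has $q_d''\le0$ and $0\le q_d'\le|q_d|\le b^2/2$.
\item Model 3 has $q_d''=-q_d'$ and $0\le q_d'\le b$.
\item Model 4 with $q_1\ge0$ has $q_d''\le0$ and $0\le q_d'\le\frac18\le b^2/2$.
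\end{itemize}
In each case (\ref{lnP}) is nonnegative, so these models lie in the convex class for every matter density. The thawing CPL models preferred in \cite{DESI} have $q_d'=-q_d''<0$ and $b>0$. They lie in the concave class.

\section{Data Analysis}\label{data}

\subsection{Confidence regions}

Let the data be Gaussian and unbiased, with any known covariance, and let $T$ be a fixed linear combination of them. The measured summary $T^{\rm obs}$ is then Gaussian with mean $T(E)$ and known covariance $\Sigma$. For any of our families, define
\begin{equation}
\chi^2(\theta)=\Delta^{\sf T}\Sigma^{-1}\Delta,\qquad \Delta=T^{\rm obs}-T(E_\theta).
\end{equation}
At the parameter $\theta^*$ matched to the true history, $T(E_{\theta^*})=T(E)$. So $\chi^2(\theta^*)$ has exactly the $\chi^2_m$ distribution, and the region below its $95\%$ quantile contains $\theta^*$ with probability exactly $0.95$. This holds for any sample size, even though the model is wrong.

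The covering event is the same for every family. For a given $T$, one may therefore try any number of functions $X$ and jump points $t$ without a trials factor.

For one probe with independent errors, these guarantees cost no Fisher information.

\begin{proposition}\label{eff}
Let $\mu_i=f_i(\mathcal O(x_i))$, $i=1,\dots,N$, have independent errors $\sigma_i$, where $N\ge m$ and each $f_i$ has a positive derivative. For Model A or C, let $W_{ki}=\sigma_i^{-2}\partial\mu_i/\partial\theta_k$ at any fiducial $\theta$. Then $T=W\mu$ is ordered, and at that $\theta$ it has the Fisher matrix of the full data.
\end{proposition}

\begin{proof}
Consider a nonzero parameter variation. In Model A, $(\delta\ln\hat\rho)'$ is a polynomial in $X$ of degree at most $m-2$. In Model C, $(e^{-3x}\delta\hat E)'$ is a nonvanishing function times a linear one. By Rolle's theorem, $\delta\hat E$ has at most $m-1$ zeros. Since $\delta\hat D(0)=0$, the function $\delta\hat D$ also has at most $m-1$ zeros in $(0,L]$.

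So $\det[\partial\hat{\mathcal O}(y_i)/\partial\theta_k]$ never vanishes on the connected set $0<y_1<\dots<y_m\le L$. All maximal minors of $W$ thus have one sign, which we make positive by negating a row if necessary. Lemma \ref{ord}(ii) applies.

Finally, the Jacobian and the covariance of $W\mu$ both equal the full Fisher matrix $\mathcal F$. Its information is $\mathcal F\mathcal F^{-1}\mathcal F=\mathcal F$, as in the compression of \cite{MOPED}.
\end{proof}

For noise-free data of this kind, the normal equations of an ordinary least-squares fit say that the fit is matched for these weights. So the theorems for Models A and C also describe every stationary point of that fit.

\subsection{Data description}

We use the DESI DR2 values of $D_V/r_d$ at $z_B=0.295$ and of $D_H/r_d$ at five redshifts \cite{DESI}, together with the 2026 Lyman-$\alpha$ value \cite{Lya}. They are listed in Table \ref{dat}. As in \cite{Her}, they are treated as independent Gaussian measurements at their effective redshifts. The unit of length is the sound horizon $r_d$, whose value is not needed.

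\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline
$z$ & Measurement & $u$ & $\lambda_i$ & $\hat u$\\ \hline
0.295 & $7.942\pm0.075$ & -- & -- & 33.01\\
0.510 & $21.863\pm0.425$ & 33.013 & 0.14 & 33.92\\
0.706 & $19.455\pm0.330$ & 33.190 & 0.18 & 34.05\\
0.934 & $17.641\pm0.193$ & 34.118 & 0.42 & 33.69\\
1.321 & $14.176\pm0.221$ & 32.902 & 0.22 & 32.45\\
1.484 & $12.817\pm0.516$ & 31.837 & 0.04 & 31.84\\
2.330 & $8.600\pm0.066$ & 28.638 & -- & 28.64\\ \hline
\end{tabular}
\caption{The data: $D_V/r_d$ in the first row and $D_H/r_d$ in the others. The last column is the model (\ref{fit}).}\label{dat}
\end{table}

Let $\langle\cdot\rangle$ be the mean over $[0,x_B]$, where $x_B=\ln(1+z_B)$. We take three windows:
\begin{align}
T_1&=\langle u\rangle^{2/3}u(x_B)^{1/3}=32.045\pm0.303,\nonumber\\
T_2&=\textstyle\sum_i\lambda_iu(x_i)=33.438\pm0.241,\label{T}\\
T_3&=u(L)=28.638\pm0.220 .\nonumber
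\end{align}
Here $T_1$ is $D_V$ divided by $[z_Bx_B^2/(1+z_B)]^{1/3}=0.24784$. The $\lambda_i$ are rounded inverse-variance weights. The summary is linear in the data, and it is ordered by Lemma \ref{ord}(i).

All numbers below are hand evaluations from (\ref{T}). Errors on parameters are propagated to first order.

\subsection{Constraints with no shape assumption}

Take Model A with $M=0$ and $n=2$. Then $\ln\hat u={\rm const}-q_0x-q_1G$, where $G=\int_0^xX\,ds$. For any function $f$, define the window means
\begin{equation}
\bar f_1=\tfrac23\langle f\rangle+\tfrac13f(x_B),\quad \bar f_2=\sum_i\lambda_if(x_i),
\end{equation}
and $\bar f_3=f(L)$. For example, $\bar x_k=0.1723$, $0.6525$, $1.2030$.

For the models of Table \ref{res}, $\ln T_k$ differs from the window mean of $\ln\hat u$ by less than $5\times10^{-4}$, which is negligible here. The matching equations become
\begin{align}
q_0+q_1X_-&=-0.089\pm0.025,\nonumber\\
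q_0+q_1X_+&=\phantom{-}0.281\pm0.019,\label{lin}
\end{align}
with correlation $-0.42$. Here $X_-=(\bar G_2-\bar G_1)/(\bar x_2-\bar x_1)$ and $X_+=(\bar G_3-\bar G_2)/(\bar x_3-\bar x_2)$.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline
$X$ & $X_-$ & $X_+$ & $q_0$ & $q_1$\\ \hline
$\frac{z(1+z)}{1+z^2}$ & 0.616 & 1.111 & $-0.55\pm0.07$ & $0.75\pm0.08$\\ \hline
$z/(1+z)$ & 0.337 & 0.589 & $-0.58\pm0.07$ & $1.46\pm0.15$\\
$2z/(2+z)$ & 0.417 & 0.845 & $-0.45\pm0.06$ & $0.87\pm0.09$\\
$\ln(1+z)$ & 0.427 & 0.908 & $-0.42\pm0.06$ & $0.77\pm0.08$\\
$z$ & 0.558 & 1.524 & $-0.30\pm0.05$ & $0.38\pm0.04$\\ \hline
\end{tabular}
\caption{Matched models $q=q_0+q_1X$. Each $q_1$ estimates a value taken by the true $dq/dX$.}\label{res}
\end{table}

By Theorem \ref{A}, the last column of Table \ref{res} is valid for every flat FLRW history with a $C^1$ DP, in any theory of gravity. In particular,
\begin{equation}\label{slope}
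\frac{dq}{d\ln(1+z)}=0.77\pm0.08\quad\text{at some } z\le2.33 .
\end{equation}

\subsection{Constraints with free matter density}

The Model C matched to (\ref{T}) is
\begin{equation}\label{fit}
\hat u=\frac{29.824}{\sqrt{0.3055(1+z)+0.6945(1+z)^{-1.942}}}.
\end{equation}
This can be checked from Table \ref{dat}, using Simpson's rule on the values $29.82$, $31.65$, $33.01$ for $\langle\hat u\rangle$. The model has $\Omega_{m0}=0.305\pm0.010$, $w=-0.98\pm0.08$ and
\begin{equation}
\hat q(0)=-0.52\pm0.09 .
\end{equation}
The error follows from differentiating the matching equations:
\[
\delta\hat q(0)=4.9\,\delta\ln T_1-9.6\,\delta\ln T_2+4.7\,\delta\ln T_3 .
\]
Theorem \ref{thC} now gives the one-sided $95\%$ limits
\begin{align}
q(0)&<-0.37\quad\text{(convex class)},\label{up}\\
q(0)&>-0.67\quad\text{(concave class)}.\nonumber
\end{align}
Both classes are infinite-dimensional, yet each limit is exactly as strong as the corresponding limit in $w$CDM from the same summary.

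\subsection{Constraint on dark energy}

To reach $q_d$ itself we need the matter density. Planck gives $\Omega_{m0}h^2=0.1430\pm0.0011$ and $r_d=147.09\pm0.26$ Mpc \cite{Planck}. In our units the matter term is then $Ae^{3x}$ with $A=(3.44\pm0.03)\times10^{-4}$.

We match Model A with $n=1$ to $(T_1,T_2)$. The model (\ref{fit}) already does so for $A=3.435\times10^{-4}$, and near it
\[
\delta q_0=3.9\,\delta\ln T_1-8.7\,\delta\ln T_2-2.4\,\delta\ln A .
\]
Given this calibration, Theorem \ref{A} shows that every dark energy with positive density and continuous $q_d$ has
\begin{equation}\label{qd}
q_d=-0.98\pm0.08\quad\text{at some } z\le1.484 .
\end{equation}

\section{Cosmography Parameters}\label{cosmo}

\subsection{The present deceleration parameter}

First-order errors are unreliable far into the tails. To test $q(0)\ge0$ we therefore use an inequality that is exactly linear in the data.

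\begin{theorem}\label{now}
Every history in the convex class satisfies
\begin{equation}\label{kin}
q''\le(1-2q)\,q' .
\end{equation}
If (\ref{kin}) holds and $q(0)\ge0$, then the summary (\ref{T}) obeys
\begin{equation}\label{test}
S\equiv T_2-\alpha T_1-(1-\alpha)T_3\le0,
\end{equation}
where $\alpha=(\bar G_3-\bar G_2)/(\bar G_3-\bar G_1)$ and $G=z-\ln(1+z)$.
\end{theorem}

\begin{proof}
Put $d=\frac12-q=3P/(2E)>0$. Then $(\ln d)''=(\ln P)''-2q'$, so
\[
q''=2d\,q'-q'^2/d-d\,(\ln P)''\le2d\,q' .
\]
This is (\ref{kin}). Now let $\psi=q-(1-e^{-x})q'$. By (\ref{kin}),
\[
\psi'=(1-e^{-x})(q'-q'')\ge2q(q-\psi)\ge-2q\psi .
\]
So $\psi\exp(2\int q\,dx)$ is nondecreasing, and $\psi(0)=q(0)\ge0$ gives $\psi\ge0$. Since $(q/z)'=-e^x\psi/z^2$, the ratio $q/z$ is nonincreasing.

Write $\ln u=\phi(G)$. Then $d\phi/dG=-q/z$, so $\phi$ is convex. Two applications of Jensen's inequality give
\[
\ln T_1\ge\tfrac23\langle\ln u\rangle+\tfrac13\ln u(x_B)\ge\phi(\bar G_1).
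\]
Each point $x_i$ of the second window has $G(x_i)=\alpha_i\bar G_1+(1-\alpha_i)\bar G_3$ with $0<\alpha_i<1$. Therefore
\[
u(x_i)\le T_1^{\alpha_i}T_3^{1-\alpha_i}\le\alpha_iT_1+(1-\alpha_i)T_3 .
\]
Summing with the weights $\lambda_i$ gives (\ref{test}).
\end{proof}

Here $\bar G_k=0.02009$, $0.28824$, $1.12703$, so $\alpha=0.7578$. The data give
\begin{equation}
S=2.218\pm0.337 .
\end{equation}
Since $S$ is Gaussian, $q(0)\ge0$ is excluded at $6.6\sigma$ throughout the convex class.

With the earlier Lyman-$\alpha$ value $8.632\pm0.101$, used in \cite{Her}, the significance is $6.4\sigma$. The errors in the released DESI likelihood exceed the tabulated ones by up to $6.4\%$ \cite{Kim}. Enlarging every error in Table \ref{dat} by $7\%$ still leaves $6.1\sigma$.

The test also holds in open universes. Curvature then adds a positive multiple of $e^{2x}$ to $P$ as defined by (\ref{P}), which preserves log-convexity. It can also only raise the measured $T_1$.

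\subsection{The jerk parameter}

The crossing property passes to the jerk $j=q'+q+2q^2$. If $V'=1+2q+2\hat q$, then
\begin{equation}
j-\hat j=e^{-V}\left[e^{V}(q-\hat q)\right]' .
\end{equation}
For two $C^2$ histories matched on an ordered summary, $q-\hat q$ alternates $m-1$ times. Their jerks therefore cross $m-2$ times.

\section{Information Criteria}\label{ic}

Every model in Table \ref{res} reproduces the three summaries exactly with three parameters. An information criterion applied to these summaries ranks them equally, although their $q_0$ run from $-0.58$ to $-0.30$.

Theorem \ref{A} explains the spread. Two models matched to the same summary are matched to each other, so either can play the role of the true history. By (b), their slopes $q_1$ have the same sign. Suppose that this sign is positive and that $X_b$ is a convex function of $X_a$. Then (d) gives $q_0^{(b)}\ge q_0^{(a)}$.

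The convexity condition is $X_b''/X_b'\ge X_a''/X_a'$. For the last four rows of Table \ref{res}, this ratio is $-1$, $-z/(2+z)$, $0$ and $1$. Their order is therefore forced, for every ordered summary with a positive slope.

The ranking in \cite{Ch} also needs care. All four models there contain $\Lambda$CDM at $(q_0,q_1)=(-1,0)$, so their minimum $\chi^2$ cannot exceed that of $\Lambda$CDM. The tabulated values exceed it by $0.4$ to $1.2$. This is as large as the differences between the models, so those values do not establish a ranking.

\section{Discussions and Conclusions}\label{concl}

We have shown what a parametrized DP measures when its form is wrong. On an ordered summary, the matched polynomial model exists, is unique and crosses the true DP as many times as it has coefficients. Its leading coefficient gives a true derivative, and its confidence regions have exact coverage. A matched step model bounds all strictly monotone histories sharply. The constant-$w$ model is extremal for $q(0)$ and $H_0$ over two infinite-dimensional classes.

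The constraints of \cite{Ch} each assume one formula for $q_d$, whereas (\ref{slope}) and (\ref{qd}) assume none. The limit (\ref{up}) covers their Models 1 and 3 over the whole prior range of $(q_0,q_1)$, Model 4 with $q_1\ge0$, and all mixtures of constant-$w$ fluids with $w\le0$.

Under the same assumptions as \cite{Her}, we measure a slope of $q$, where that work tests its sign. With the one extra condition (\ref{kin}), we obtain acceleration at the present epoch at $6.6\sigma$, compared with $4.1\sigma$ for acceleration at an unspecified epoch.

The results have three limits. First, the $6.6\sigma$ does need (\ref{kin}). With no shape assumption, our summary gives $3.6\sigma$ for past acceleration, by (\ref{lin}), and this does not improve on \cite{Her}. Second, for thawing models we obtain only a lower bound on $q(0)$. This agrees with the finding that CPL fits without supernovae allow $q(0)>0$ \cite{Ferri}. Third, a general joint likelihood need not define an ordered summary, so the theorems cannot be applied directly to published multi-probe fits. They do apply to supernova samples with the weights of Proposition \ref{eff} and the full covariance propagated into $\Sigma$, which would extend the constraints below $z=0.3$.

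\end{document}
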